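# Compactness of circle bundles by calculus alone, and pinching on spinᶜ manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos proved that circle bundles with connection whose curvatures are bounded in $C^{k,\alpha}$ subconverge, after bundle isomorphisms, in $C^{k+1,\beta}$ for $\beta<\alpha$. We give a short proof that uses only Poincaré's formula for a primitive, a partition of unity and the Arzelà–Ascoli theorem. It needs no elliptic theory and no algebraic topology. We then give short proofs of Roos's regularity and eigenvalue pinching theorems for Killing spinors.

## 1. The theorem and earlier proofs

Throughout, $0<\alpha<1$. The curvature of a connection on a principal $S^1$-bundle is written $i\Omega$. Hölder norms on a compact manifold are taken in a fixed finite atlas, and are equivalent to those of any fixed smooth metric.

**Theorem A** ([Ro, Theorem 4.4]). *Let $(P_j,A_j)$ be smooth principal $S^1$-bundles with connection over a compact manifold $M$, possibly with boundary. Suppose that $\|\Omega_j\|_{C^{k,\alpha}}\le K$ for all $j$, where $k\ge0$. After passing to a subsequence, there are a bundle $P$, smooth bundle isomorphisms $\Phi_j:P\to P_j$, and a $C^{k+1,\alpha}$ connection $A$ on $P$ such that*
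$$\Phi_j^*A_j\to A\quad\text{in }C^{k+1,\beta}\text{ for every }\beta<\alpha .$$

**Earlier proofs.** The simplest earlier proof known to me is Roos's. She first shows that only finitely many bundles occur. She then fixes a global Coulomb gauge, as in the gauge-fixing lemma of Seiberg–Witten theory [Mo, §5.3]. The other standard route to such results is Uhlenbeck's [Uh], which solves an elliptic boundary problem on each ball and patches the local gauges. Both routes rest on elliptic theory.

**What is new.** The contribution is the proof in §2, which makes the following replacements.

| Input to the proof in [Ro] | Replacement |
|---|---|
| Hodge decomposition and Schauder estimates for the Hodge Laplacian | One explicit integral, estimated by integration by parts |
| Classification by $H^2(M;\mathbb Z)$, Chern–Weil theory, and finiteness of torsion | Transition functions have modulus one |
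| Classification of connections of given curvature by the Jacobi torus | The same observation |

The proof makes no distinction between Chern classes, torsion classes and flat connections, and it gives $\Phi_j$ by a formula. The one estimate it needs is proved in full. It also covers manifolds with boundary without change.

**Credit for the ingredients.** Averaging Poincaré's formula over the base point goes back to Iwaniec and Lutoborski [IL] and, in dual form, to Bogovskiĭ. The resulting gain of one derivative is known: see Costabel and McIntosh [CM], who use pseudodifferential calculus, and the earlier work they cite. Identifying bundles with nearby transition functions is a standard device, used for example in [Uh] and [LS]. I do not know of an earlier proof of Theorem A that combines these ideas, and no result of these papers is assumed here.

Sections 3 and 4 prove the other two results stated in the introduction of [Ro], Theorem 5.4 and Proposition 6.1. They are not needed for Theorem A.

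## 2. Proof of Theorem A

**Lemma.** *Let $B\subset\mathbb R^n$ be a closed ball or half-ball. Every smooth closed 2-form $\Omega$ on $B$ has a smooth primitive $a$ with $\|a\|_{C^{k+1,\alpha}}\le C\|\Omega\|_{C^{k,\alpha}}$, where $C=C(B,k,\alpha)$.*

*Proof.* Fix $\rho\in C_c^\infty(\operatorname{int}B)$ with $\int\rho=1$. Write $z=(1-t)x+ty$ and set
$$a_x=\int_B\rho(y)\int_0^1(1-t)\,\Omega_z(x-y,\cdot)\,dt\,dy .$$
The inner integral is Poincaré's primitive of $\Omega$ with base point $y$, so $da=\Omega$.

Each coefficient of $a$ is a sum of terms $\pm T_1f$ and $x_rT_1f$, where $f$ is a coefficient of $\Omega$,
$$T_mf=\int_0^1(1-t)^mF_t\,dt,\qquad F_t(x)=\int_B w(y)f(z)\,dy,$$
and $w$ is $y_r\rho$ or $\rho$. Since $\partial_rT_mf=T_{m+1}\partial_rf$, it suffices to bound $\|T_mf\|_{C^{1,\alpha}}$ when $\|f\|_{C^{0,\alpha}}\le1$. Clearly $|T_mf|\le C$.

On $f(z)$ we have $\partial_x=\frac{1-t}{t}\partial_y$. For a multi-index $\sigma\ne0$, integration by parts and $\int\partial^\sigma w=0$ therefore give
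$$\partial^\sigma F_t(x)=\Big(\frac{t-1}{t}\Big)^{|\sigma|}\int_B\partial^\sigma w(y)\,\big(f(z)-f(x)\big)\,dy .$$
As $|z-x|\le t\operatorname{diam}B$, it follows that
$$|\nabla F_t|\le Ct^{\alpha-1},\qquad|\nabla^2F_t|\le Ct^{\alpha-2}.$$
The first bound gives $|\nabla T_mf|\le C$. For $\tau=|x-x'|>0$, use the first bound when $t<\tau$ and the second when $t>\tau$:
$$|\nabla T_mf(x)-\nabla T_mf(x')|\le 2C\int_0^\tau t^{\alpha-1}dt+C\tau\int_\tau^\infty t^{\alpha-2}dt=C'\tau^\alpha.\qquad\square$$

*Proof of Theorem A.* Regard $P_j$ as the unit circle bundle of a Hermitian line bundle $L_j$ with unitary connection $\nabla^j$. Inner products are linear in the first slot.

Choose finitely many coordinate balls or half-balls $V_p$ whose closures lie in charts, and open sets $U_p\Subset V_p$ that cover $M$. Let $(\chi_p)$ be a partition of unity subordinate to $(U_p)$. Below, "bounded" means bounded independently of $j$.

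**Step 1: local sections.** Radial parallel transport gives a unit section $s$ of $L_j$ over $\overline V_p$. Write $\nabla^js=ib\,s$, so that $db=\Omega_j$. The primitive $a_j^p$ of $\Omega_j$ given by the Lemma equals $b+d\psi$ for some real function $\psi$. Thus the unit section $s_j^p=e^{i\psi}s$ satisfies
$$\nabla^js_j^p=i\,a_j^p\,s_j^p,\qquad a_j^p\text{ bounded in }C^{k+1,\alpha}(\overline V_p).$$

**Step 2: transition functions.** On $V_p\cap V_q$ write $s_j^q=u_j^{pq}s_j^p$. Then
$$|u_j^{pq}|=1,\qquad du_j^{pq}=i\,(a_j^q-a_j^p)\,u_j^{pq}.$$
These equations bound $u_j^{pq}$ in $C^1$ and then, inductively, in $C^{k+2,\alpha}_{\rm loc}(V_p\cap V_q)$. By Arzelà–Ascoli, a subsequence converges uniformly on every $\overline U_p\cap\overline U_q$. After discarding finitely many terms and renumbering,
$$|u_j^{pq}-u_1^{pq}|\le\tfrac12\quad\text{on }U_p\cap U_q\text{, for all }j,p,q.\tag{1}$$

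**Step 3: the isomorphisms.** Define a smooth bundle map $\Psi_j:L_1\to L_j$ by
$$\Psi_j(v)=\sum_q\chi_q\,\langle v,s_1^q\rangle\,s_j^q .$$
On $U_p$ we have
$$\Psi_j(s_1^p)=h_j^p\,s_j^p,\qquad h_j^p=\sum_q\chi_q\,u_j^{pq}\,\overline{u_1^{pq}} .$$
By (1), $|h_j^p-1|\le\frac12$. So $\Psi_j$ vanishes nowhere, and $\Phi_j(v)=\Psi_j(v)/|\Psi_j(v)|$ is a smooth bundle isomorphism from $P:=P_1$ to $P_j$.

This isomorphism sends $s_1^p$ to $e^{i\arg h_j^p}s_j^p$, where $\arg$ is the principal branch. Hence
$$(s_1^p)^*\Phi_j^*A_j=i\,\big(a_j^p+d\arg h_j^p\big).$$
The function $\arg$ is smooth on the disc $|h-1|\le\frac12$. By Steps 1 and 2, the right side is therefore bounded in $C^{k+1,\alpha}_{\rm loc}(U_p)$.

So the global 1-forms $\Phi_j^*A_j-A_1$ are bounded in $C^{k+1,\alpha}(M)$. By Arzelà–Ascoli, a subsequence converges in $C^{k+1,\beta}$ for every $\beta<\alpha$, and its limit lies in $C^{k+1,\alpha}$. $\square$

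## 3. Regularity of metrics with a Killing spinor

Let $(M^n,g)$ be a connected spinᶜ manifold with a connection $A$ on its auxiliary circle bundle $P$. For $\mu\in\mathbb C$ put $\nabla^\mu_X\varphi=\nabla^A_X\varphi-\mu X\cdot\varphi$. A *Killing spinor with Killing number $\mu$* is a $W^{1,2}_{\rm loc}$ solution of $\nabla^\mu\varphi=0$.

Choose a chart, an oriented orthonormal frame $(e_\nu)$, and a section of $P$ with connection form $ia$. We sum over repeated indices. By [Fr, §3.1], $\nabla^\mu_r=\partial_r+\omega_r$ with
$$\omega_r=\tfrac14\,g(\nabla_re_\kappa,e_\nu)\gamma_\kappa\gamma_\nu+\tfrac i2a_r-\mu c_r,\qquad c_r=g(\partial_r,e_\nu)\gamma_\nu .\tag{2}$$
Here the $\gamma_\nu$ are constant anticommuting skew-Hermitian matrices with square $-1$.

**Theorem B** ([Ro, Theorem 5.4]). *Let $g$ be $C^{1,\alpha}$, let $A$ be continuous, and suppose there is a Killing spinor $\varphi\not\equiv0$. In any harmonic chart in which $\Omega$ is $C^{l,\alpha}$, with $l\ge0$, the metric is $C^{l+2,\alpha}$.*

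Regularity here is local. As in [Ro], we use the method of DeTurck and Kazdan, and in particular these two standard facts.

* Harmonic charts of a $C^{1,\alpha}$ metric exist and are $C^{2,\alpha}$ [DK, §1].
* Let $m\ge1$, let $(g^{pq})\in C^{m,\alpha}$ be positive definite, and let $v\in C^1$. If $\partial_p(g^{pq}\partial_qv)\in C^{m-1,\alpha}$, then $v\in C^{m+1,\alpha}$ [GT, Theorems 8.8 and 9.19].

The proof differs from Roos's in two ways. We mollify a matrix identity that contains no spinor, which replaces her weak curvature lemmas. We also bootstrap $\varphi\varphi^*$, so that the regularity of the gauge plays no role.

*Proof.* The equation $\partial_r\varphi=-\omega_r\varphi$ has continuous coefficients, so $\varphi\in L^p_{\rm loc}$ implies $\varphi\in W^{1,p}_{\rm loc}$. Iterating the Sobolev embedding shows that $\varphi$ is continuous, and hence $C^1$. By uniqueness for linear ODEs along curves, it vanishes nowhere.

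Work on a ball in a harmonic chart, with the Gram–Schmidt frame. There $g$ is still $C^{1,\alpha}$. Put $c^s=g^{st}c_t$ and $F_{rs}=\partial_r\omega_s-\partial_s\omega_r+[\omega_r,\omega_s]$. For arbitrary *smooth* $g$ and $a$ on this ball,
$$2c^sF_{rs}=(-\mathrm{Ric}_{rs}+i\Omega_{rs})c^s+4(n-1)\mu^2c_r,\tag{3}$$
$$2\,\mathrm{Ric}_{rs}=-\partial_p(g^{pq}\partial_qg_{rs})+\partial_rH_s+\partial_sH_r+Q_{rs}(g,\partial g).\tag{4}$$
Formula (4) is the usual coordinate expression [DK, Lemma 4.1]. In it $Q$ is smooth, and $H_r=g_{rs}g^{pq}\Gamma^s_{pq}$ vanishes when the chart is harmonic. For (3), write $F_{rs}=R_{rs}+\frac i2\Omega_{rs}+\mu^2[c_r,c_s]$, where $R$ is the spin curvature. Then use $2c^sR_{rs}=-\mathrm{Ric}_{rs}c^s$ [Fr, §3.1] and $c^s[c_r,c_s]=2(n-1)c_r$.

A distribution of order at most one can be multiplied by a $C^1$ function. In particular, for $u\in C^1$ and $v\in C^0$, the product $u\,\partial v$ is the distribution $\eta\mapsto-\int v\,\partial(u\eta)$. It obeys the product rule and depends continuously on $(u,v)\in C^1\times C^0$.

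Both sides of (3) and (4) are sums of terms $u\,\partial v+w$, where $u$ is a smooth function of $g$, and $v,w$ are smooth functions of $(g,\partial g,a)$. By mollifying $g$ and $a$, both identities therefore hold for our data as distributions.

The product rule and $\partial_r\partial_s\varphi=\partial_s\partial_r\varphi$ give $F_{rs}\varphi=0$. Apply (3) to $\varphi$ and take the real inner product with the $C^1$ spinor $c_t\varphi/|\varphi|^2$. With $\Pi=\varphi\varphi^*$, this yields
$$\mathrm{Ric}_{rt}=\frac{\operatorname{Re}\operatorname{tr}\big(c_t^*\,(i\Omega_{rs}c^s+4(n-1)\mu^2c_r)\,\Pi\big)}{\operatorname{tr}\Pi}.$$
By (4) with $H=0$, and by the Killing equation, we obtain the system
$$\partial_p(g^{pq}\partial_qg_{rs})=G_{rs}(g,\partial g,\Omega,\Pi),\qquad \partial_r\Pi=-\omega_r\Pi-\Pi\omega_r^*,\tag{5}$$
where $G$ is smooth on $\{\operatorname{tr}\Pi>0\}$. The term $\frac i2a_r$ cancels in the second equation, so its coefficients are smooth functions of $(g,\partial g)$.

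Suppose that $g\in C^{m,\alpha}$ with $1\le m\le l+1$. Iterating the second equation of (5) gives $\Pi\in C^{m,\alpha}$. The right side of the first equation is then $C^{m-1,\alpha}$, so $g\in C^{m+1,\alpha}$. Induction on $m$ finishes the proof. $\square$

**Remark.** The statement in [Ro] does not name the chart in which $\Omega$ is $C^{l,\alpha}$. For $l\le1$ this makes no difference, since harmonic charts are $C^{2,\alpha}$. For $l\ge2$ an arbitrary chart does not suffice.

Indeed, take $g=e^{2u(x)}(dx^2+dy^2)$ and $a=u'(x)\,dy$, where $u\in C^{3,\alpha}\setminus C^4$ and $u''>0$. By (2), a constant spinor with $\gamma_1\gamma_2\varphi=-i\varphi$ is parallel. In the chart $(u'(x),y)$, the metric is $C^{1,\alpha}$ and $\Omega$ is constant. But $g$ is not $C^4$ in the harmonic chart $(x,y)$.

## 4. Eigenvalue pinching

Let $\mathcal M$ be the class of smooth closed connected spinᶜ $n$-manifolds $(M,g,P,A)$ with
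$$|\mathrm{Ric}|\le\Lambda,\qquad\operatorname{inj}\ge i_0,\qquad\operatorname{diam}\le d,\qquad\|\Omega\|_{C^{0,1}(g)}\le K .$$
Fix $\mu\in\mathbb R$ and $N\ge1$. Let $\lambda_N$ be the $N$-th eigenvalue of $(\nabla^\mu)^*\nabla^\mu$, counted with multiplicity.

**Theorem C** ([Ro, Proposition 6.1]). *For every $\delta>0$ there is $\varepsilon=\varepsilon(n,\Lambda,i_0,d,K,N,\mu,\alpha,\delta)>0$ with the following property. Every member of $\mathcal M$ with $\lambda_N<\varepsilon$ is within $C^{1,\alpha}$-distance $\delta$ of a spinᶜ manifold that has $N$ linearly independent Killing spinors with Killing number $\mu$, and whose metric is $C^{2,\alpha}$ in harmonic coordinates.*

As in [Ro], we use Anderson's theorem [An, Theorem 1.1]. It says that any sequence of closed Riemannian $n$-manifolds obeying the first three bounds has a subsequence that converges in $C^{1,\alpha}$, after pulling back by diffeomorphisms to a fixed manifold. The min–max principle replaces the theory of almost Killing spinor sequences, which Roos adapted from Vargas.

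*Proof.* Arguing by contradiction, it suffices to show that every sequence in $\mathcal M$ with $\lambda_N\to0$ subconverges in $C^{1,\alpha}$ to a manifold of the stated kind. We pass to subsequences freely.

By Anderson's theorem we may assume that $M_j=M$, with a fixed orientation, and that $g_j\to g$ in $C^{1,\alpha}$. The forms $\Omega_j$ are then uniformly Lipschitz in a fixed atlas. Apply Theorem A with $k=0$ and a Hölder exponent in $(\alpha,1)$. We may then assume that $P_j=P$ and $A_j\to A$ in $C^{1,\alpha}$.

Following [BG], let $b_j$ be the positive $g_1$-symmetric endomorphism with $g_j(b_j\cdot,b_j\cdot)=g_1$, and define $b$ likewise for $g$. Then $b_j\to b$ in $C^1$, and these maps identify all the oriented orthonormal frame bundles.

Our spinᶜ structures thus become lifts of a single $SO(n)\times S^1$-bundle through the double cover $\mathrm{Spin}^c(n)\to SO(n)\times S^1$. There are only finitely many such lifts up to isomorphism, because on a finite good cover each transition function has two lifts. So we may assume that they all agree. They then define one smooth Hermitian spinor bundle $S$, which serves for all $g_j$ and for $g$.

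Let $\nabla_j^\mu$ and $\nabla^\mu$ be the connections on $S$ given by $(g_j,A_j)$ and $(g,A)$. Take a local $g_1$-orthonormal frame $(e_\nu)$. Formula (2), in the frames $(b_je_\nu)$ and $(be_\nu)$, shows that $\nabla^\mu_j-\nabla^\mu$ has order zero and tends to $0$ uniformly. The $L^2$ norms of the $g_j$ and of $g$ are uniformly equivalent. Hence, on the span of the first $N$ eigenspinors of the $j$-th operator,
$$\|\nabla^\mu\varphi\|_{L^2}\le\Big(C\sqrt{\lambda_N(g_j,A_j)}+\|\nabla_j^\mu-\nabla^\mu\|_{L^\infty}\Big)\|\varphi\|_{L^2}.$$
The factor in parentheses tends to $0$.

The quadratic form $\|\nabla^\mu\varphi\|^2_{L^2}$ is closed on $W^{1,2}(S)$, and it has discrete spectrum by Rellich's theorem. By min–max, its $N$-th eigenvalue is $0$. Thus $\dim\ker\nabla^\mu\ge N$.

Finally, $A\in C^{1,\alpha}$ gives $\Omega\in C^{0,\alpha}$. By Theorem B with $l=0$, the metric $g$ is $C^{2,\alpha}$ in harmonic coordinates. $\square$

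The further applications in [Ro, §§6–7], which bring in the Schrödinger–Lichnerowicz formula and known classification and rigidity theorems, are not revisited here.
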